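\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\Gamma}

\title{A direct proof of the Qiao--Koolen characterization\\ of the dual polar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qiao and Koolen characterized the dual polar graphs $^2A_{2D-1}(\sqrt q)$, $B_D(q)$ and $C_D(q)$ among the geometric distance-regular graphs by their first few intersection numbers. Their proof rests on the classification of thick regular near polygons. In this paper we prove their theorem without that classification, using one linear recurrence and one count in a quad. The argument treats all $c_2\geq 2$ at once.

{\bf Keywords}: Geometric distance-regular graphs, Dual polar graphs, Regular near polygons, Quads

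{\bf Mathematics Subject Classification}: 05E30, 05C75, 51E12
\end{abstract}

\section{Introduction}

This paper is about recognizing dual polar graphs among the geometric distance-regular graphs of Godsil \cite{G93}. The dual polar graphs are near polygons in the sense of Shult and Yanushka \cite{SY80}, and Cameron \cite{C82} characterized them by the position of their vertices relative to their quads. De Bruyn and Vanhove \cite{BV13} bounded the intersection numbers of regular near polygons and obtained characterizations of dual polar spaces from cases of equality. Qiao and Koolen \cite[Theorem 1.1]{QK} gave the following result, in which the graph is not assumed to be a near polygon.

\begin{theorem}\label{thm:main}
Suppose that $\g$ is a geometric distance-regular graph which is not bipartite, has diameter $D\geq 4$, and has $c_2\neq 1$. Put $q=c_2-1$.
\begin{enumerate}[i)]
\item If $a_i=c_ia_1$ for $i\leq 2$ and $c_3=(a_1^2+a_1+1)(a_1+c_2+1)$, then $\g$ is $^2A_{2D-1}(\sqrt q)$.
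\item If $a_i=c_ia_1$ for $i\leq 3$ and $c_4=(a_1^2+2a_1+2)(c_3-(a_1+1)^2)$, then $\g$ is one of $^2A_{2D-1}(\sqrt q)$, $B_D(q)$ and $C_D(q)$.
\end{enumerate}
\end{theorem}

In \cite{QK} the condition on $a_i$ is printed as $a_i=c_i(a_1+1)$. This cannot hold for $i=1$, and the condition used there is the one above.

The proof in \cite{QK} has two parts. First, extending an idea of Lang \cite{L04}, it finds a linear dependency in an eigenspace and deduces that $\g$ is a regular near $2D$-gon. Then it quotes the classification of thick regular near $2D$-gons with $D\geq 4$ (see \cite[Theorem 9.11]{DKT}). Most of the work lies in this classification. It needs the structure theory and the nonexistence theorem of Brouwer and Wilbrink \cite{BW83}, the cases later settled by De Bruyn \cite{B06}, and the local recognition theorem of Brouwer and Cohen \cite{BC86}.

We keep the linear dependency and use none of these three results. Averaged over geodesics, the dependency becomes a recurrence, which gives both the near polygon property and all the numbers $c_i$ in terms of $a_1$, $c_2$ and $c_3$. Its inner product with one further vertex leads to $c_3=q^2+q+1$. Apart from basic facts on distance-regular graphs, we quote only the description of quads by Shult and Yanushka and, for the final identification, Cameron's theorem with the list of finite polar spaces. The classification used in \cite{QK} depends on these as well.

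Section \ref{sec:pre} contains the definitions and some elementary lemmas. The recurrence is derived in Section \ref{sec:rec}, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

Our notation follows \cite{BCN} and \cite{DKT}. Let $\g$ be a finite connected graph with distance $d$ and diameter $D$. We write $\g_i(x)$ for the set of vertices at distance $i$ from $x$, and $\g(x)=\g_1(x)$. The graph is {\em distance-regular} if, whenever $d(x,y)=i$, the numbers $c_i$, $a_i$, $b_i$ of neighbors of $y$ in $\g_{i-1}(x)$, $\g_i(x)$, $\g_{i+1}(x)$ depend only on $i$. Its valency is then $k=a_i+b_i+c_i$.

Let $\g$ be distance-regular with smallest eigenvalue $\theta$, and put
\[
s=-k/\theta,\qquad \rho=-1/s.
\]
We call $\g$ {\em geometric} if it has a family of cliques of size $s+1$, called {\em lines}, such that any two adjacent vertices $x,y$ lie on exactly one line $xy$. From now on $\g$ is geometric and not bipartite, so $\theta\neq -k$ and $s\geq 2$.

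The eigenspace of $\theta$ provides unit vectors $\hat x$, one for each vertex $x$, with $\langle\hat x,\hat y\rangle=u_{d(x,y)}$. Here the {\em standard sequence} $(u_i)_{i=0}^D$ is given by $u_0=1$, $u_1=\rho$ and
\begin{equation}\label{eq:std}
c_iu_{i-1}+a_iu_i+b_iu_{i+1}=k\rho u_i\qquad(1\leq i\leq D-1);
\end{equation}
see \cite[Chapter 4]{BCN}. The vectors of a line sum to zero, because their sum has squared length $(s+1)(1+s\rho)=0$. So if a vertex is at distance $i$ from a line and has $\gamma$ nearest vertices on it, then
\begin{equation}\label{eq:line}
\gamma u_i+(s+1-\gamma)u_{i+1}=0,
\end{equation}
where the second term is absent for $i=D$. In particular, if $i<D$ and $u_i\neq 0$, then $\gamma=1$ if and only if $u_{i+1}=\rho u_i$.

For vertices $x,y$ at distance $n\geq 1$ and $0\leq i\leq n$, let $m_i=m_i(x,y)$ be the average of $\hat x_i$ over all geodesics $x=x_0,x_1,\ldots,x_n=y$. Thus $m_0=\hat x$ and $m_i(y,x)=m_{n-i}(x,y)$. Each of the $c_n$ vertices $z\in\g(x)\cap\g_{n-1}(y)$ lies on $c_1\cdots c_{n-1}$ of these geodesics, so $m_1$ is the average of their vectors $\hat z$.

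\begin{lemma}\label{lm:inner}
With this notation, $\langle m_0,m_i\rangle=u_i$. If $u_h=\rho^h$ for all $h\leq n$, then also
\[
\langle m_1,m_i\rangle=\rho^{i+1}+\frac{\rho^{-1}-\rho}{c_n}\,c_i\rho^i\qquad(0\leq i\leq n).
\]
\end{lemma}
\begin{proof}
The first claim is clear, and so is the second for $i=0$ and $i=n$. Let $0<i<n$ and $v\in\g_i(x)\cap\g_{n-i}(y)$. Exactly $c_i$ of the vertices $z\in\g(x)\cap\g_{n-1}(y)$ are at distance $i-1$ from $v$, and it suffices to show that none is at distance $i$. By (\ref{eq:line}), each of $v$ and $y$ has a unique nearest vertex on the line $xz$. If $d(v,z)=i$, then the one for $v$ is neither $x$ nor $z$, and is at distance $i-1$ from $v$. But then it is as near to $y$ as $z$ is, a contradiction.
\end{proof}

We call $\g$ a {\em regular near $2D$-gon} if every vertex has a unique nearest vertex on every line. In that case every triangle lies in a line. For the rest of this section, let $\g$ be a regular near $2D$-gon with $s\geq 2$ and $q=c_2-1\geq 1$.

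A {\em quad} is a set $Q$ of vertices of diameter $2$ which contains all common neighbors of any two of its vertices, and in which no vertex is adjacent to all the others. A line meeting $Q$ twice lies in $Q$, and each vertex of $Q$ is on at least two lines of $Q$. An {\em ovoid} of $Q$ is a subset meeting every line of $Q$ exactly once.

\begin{theorem}{\em \cite[Propositions 2.5 and 2.6]{SY80}}\label{thm:sy}
Any two vertices at distance $2$ lie in a unique quad. For a vertex $p$ at distance $i$ from a quad $Q$, exactly one of the following holds:
\begin{enumerate}[i)]
\item there is a vertex $g\in Q$ such that $d(p,v)=i+d(g,v)$ for all $v\in Q$;
\item $Q\cap\g_i(p)$ is an ovoid of $Q$, and the rest of $Q$ lies in $\g_{i+1}(p)$.
\end{enumerate}
\end{theorem}

In the first case the pair $(p,Q)$ is {\em classical} with {\em gate} $g$. In the second it is {\em ovoidal at distance $i$}. The next result is Cameron's theorem, combined with the classification of the finite polar spaces of rank at least three \cite{T74}.

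\begin{theorem}{\em (\cite{C82}; see also \cite[Section 9.4]{BCN})}\label{thm:cam}
If $D\geq 3$, $q\geq 2$ and all pairs $(p,Q)$ are classical, then $\g$ is a dual polar graph over the field of order $q$.
\end{theorem}

The non-bipartite dual polar graphs over this field are $^2A_{2D-1}(\sqrt q)$, $B_D(q)$, $C_D(q)$, $^2A_{2D}(\sqrt q)$ and $^2D_{D+1}(q)$. They have $s=q^{1/2}$, $q$, $q$, $q^{3/2}$ and $q^2$, respectively.

Following \cite{BW83}, let $S(p,v)$ be the set of lines through $p$ that contain a vertex nearer to $v$ than $p$ is. It has $c_{d(p,v)}$ elements. For a neighbor $w$ of $p$,
\begin{equation}\label{eq:S}
pw\in S(p,v)\iff d(w,v)\leq d(p,v).
\end{equation}
The next two lemmas are known in substance (cf.\ \cite{BW83}), and we include their proofs.

\begin{lemma}\label{lm:S}
\begin{enumerate}[i)]
\item If $v,v'$ are adjacent and $d(p,v)\leq d(p,v')$, then $S(p,v)\subseteq S(p,v')$.
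\item If $d(v,w)=2$, $d(r,v)=d(r,w)=3$ and $S(v,w)\subseteq S(v,r)$, then $S(r,v)=S(r,w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) A neighbor $w$ of $p$ with $d(w,v)<d(p,v)$ has $d(w,v')\leq d(p,v')$. Now use (\ref{eq:S}).

ii) By i), it suffices to join $v$ to $w$ by a path in $\g_3(r)$. Let $z,z'$ be two common neighbors of $v$ and $w$. By (\ref{eq:S}) both are within distance $3$ of $r$, and we are done unless both are in $\g_2(r)$. In that case the other vertices of the lines $vz$ and $wz'$ are in $\g_3(r)$. Take a third vertex $e$ on $vz$. It is at distance $2$ from both $w$ and $z'$, so it is adjacent to a third vertex $e'$ on $wz'$. Then $v,e,e',w$ is the required path.
\end{proof}

\begin{lemma}\label{lm:count}
For $1\leq i\leq D-1$, we have $c_{i+1}=qc_i+1$ if and only if there is no ovoidal pair at distance $i$.
\end{lemma}
\begin{proof}
Let $d(p,z)=i+1$, put $C=\g(z)\cap\g_i(p)$, and fix $v\in C$. We count the pairs $(e,v')$ such that $v'\in C\setminus\{v\}$ and $e\in\g_{i-1}(p)$ is adjacent to $v$ and $v'$. There are $c_i$ choices for $e$, and then $v'$ is any of the $q$ common neighbors of $e$ and $z$ other than $v$. This gives $qc_i$ pairs.

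On the other hand, each of the $c_{i+1}-1$ vertices $v'$ is at distance $2$ from $v$, and the quad $Q$ through $v$ and $v'$ contains $z$ and every possible $e$. If $(p,Q)$ is classical, there is exactly one $e$, namely the gate. Otherwise $(p,Q)$ is ovoidal at distance $i$, and there is none. Finally, every ovoidal pair at distance $i$ occurs in this way: take $z\in Q$ outside the ovoid, and let $v,v'$ be two of its neighbors in the ovoid.
\end{proof}

\section{A recurrence along geodesics}\label{sec:rec}

From now on $\g$ satisfies the hypotheses of Theorem \ref{thm:main}. We put $j=3$ in case i) and $j=4$ in case ii).

\begin{lemma}\label{lm:start}
We have $s=a_1+1$, and $u_i=\rho^i$ for $i\leq j$.
\end{lemma}
\begin{proof}
In both cases $k\geq c_3>(a_1+1)^2$; in case ii) this is because $c_4>0$. As $s\leq a_1+1$, every vertex is on $k/s>a_1+1$ lines. So for adjacent $x,y$, some line through $x$ contains neither $y$ nor a common neighbor of $x$ and $y$. Applying (\ref{eq:line}) to $y$ and this line gives $u_2=\rho^2$.

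If $1\leq i<D$, $u_{i-1}=\rho^{i-1}$ and $u_i=\rho^i$, then (\ref{eq:std}) reads
\[
b_i(u_{i+1}-\rho^{i+1})=\rho^i(\rho-1)\bigl(a_i-(s-1)c_i\bigr).
\]
For $i=1$ this gives $a_1=s-1$. For $i=2,\ldots,j-1$ in turn, it then gives $u_{i+1}=\rho^{i+1}$.
\end{proof}

Put $\lambda=s+1/s$ and
\begin{align*}
f_3(t)&=(t-1)(t-\rho)(t-\rho^{-1})=t^3+(\lambda-1)(t^2-t)-1,\\
f_4(t)&=(t+1)f_3(t)=t^4+\lambda(t^3-t)-1.
\end{align*}
We say that a polynomial $f=\sum_i\alpha_it^i$ {\em annihilates} a sequence $(\xi_i)_{i=0}^n$ of numbers or vectors if $\sum_i\alpha_i\xi_{h+i}=0$ for $0\leq h\leq n-\deg f$. Adding two consecutive relations shows that $f_4$ annihilates every sequence that $f_3$ annihilates. Since $c_0=0$ and $c_1=1$, we have
\begin{align}
f_3\text{ annihilates }(c_i\rho^i)_{i=0}^3&\iff c_3=(s^2-s+1)(c_2+s),\label{eq:c3}\\
f_4\text{ annihilates }(c_i\rho^i)_{i=0}^4&\iff c_4=(s^2+1)(c_3-s^2).\label{eq:c4}
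\end{align}
So the hypothesis on $c_j$ says exactly that $f_j$ annihilates $(c_i\rho^i)_{i=0}^j$.

The relation $R=0$ in the next proof, and its use to obtain the near polygon property, are due to Qiao and Koolen \cite[Section 3]{QK}. They derive it from equality in the Cauchy--Schwarz inequality (cf.\ \cite{BV13,L04}).

\begin{lemma}\label{lm:rec}
The graph $\g$ is a regular near $2D$-gon. The polynomial $f_4$ annihilates $(c_i\rho^i)_{i=0}^D$ and all the sequences $(m_i(x,y))_i$. In particular, $c_4=(s^2+1)(c_3-s^2)$ in both cases.
\end{lemma}
\begin{proof}
Write $f_j=\sum_i\alpha_it^i$. First let $d(x,y)=j$, and put $R=\sum_i\alpha_im_i$. Since $f_j$ annihilates $(\rho^i)_{i=0}^j$ and $(c_i\rho^i)_{i=0}^j$, Lemmas \ref{lm:inner} and \ref{lm:start} show that $R$ is orthogonal to $m_0$ and $m_1$. Interchanging $x$ and $y$ changes the sign of $R$, so $R$ is also orthogonal to $m_j$ and $m_{j-1}$. But $R$ is a linear combination of these four vectors. Hence $R=0$.

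Now let $d(x,y)=n\geq j$ and $0\leq h\leq n-j$. Group the geodesics from $x$ to $y$ according to their parts $x_0,\ldots,x_h$ and $x_{h+j},\ldots,x_n$. Within a group, the middle part runs through all geodesics from $x_h$ to $x_{h+j}$, so the average of $\sum_i\alpha_i\hat x_{h+i}$ is zero. Thus $f_j$ annihilates $(m_i)_{i=0}^n$, and so does $f_4$.

Take $n=D$. The inner product with $m_0$ shows that $f_j$ annihilates $(u_i)_{i=0}^D$. As $f_j$ is monic and $f_j(\rho)=0$, the equality $u_i=\rho^i$ extends from $i\leq j$ to all $i$. By (\ref{eq:line}), no vertex is at distance $D$ from a line, and always $\gamma=1$. So $\g$ is a regular near $2D$-gon. Finally, by Lemma \ref{lm:inner}, the inner product with $m_1$ shows that $f_4$ annihilates $(c_i\rho^i)_{i=0}^D$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Lemma \ref{lm:rec} and since $c_2\geq 2$, all of Section \ref{sec:pre} applies to $\g$. The following lemma takes the place of the classification. Its first step extracts a triple intersection number from the case of equality, an idea also found in \cite{BV13}.

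\begin{lemma}\label{lm:ovoid}
There is no ovoidal pair at distance $3$ or $2$.
\end{lemma}
\begin{proof}
Let $O$ be an ovoid of a quad $Q$. Let $Y_i$ be the set of vertices at distance $i$ from every vertex of $O$ and at distance $i+1$ from every vertex of $Q\setminus O$. We must show that $Y_3$ and $Y_2$ are empty. We will use the following observation.
\begin{quote}
$(*)$ Let $o\in O$, and let $w\in\g_2(o)$ have a neighbor $y\in Y_3$. Then either $w\in Y_2$, or $d(w,v)=4$ for all $v\in Q\cap\g_2(o)$.
\end{quote}
Indeed, $w$ is at distance $2$ from $Q$. If $(w,Q)$ is classical, its gate is $o$. If it is ovoidal, its ovoid lies within distance $3$ of $y$, so it is contained in $O$ and hence equals $O$.

\medskip
{\em Step 1. Every $y\in Y_3$ has exactly $c_2+s$ neighbors in $Y_2$.}

Let $\beta$ be the number of these neighbors. Since lines have at least three vertices, there is a path $o,z,x$ in $Q$ with $o\in O$, $z,x\notin O$ and $d(o,x)=2$. Then $d(x,y)=4$, and Lemma \ref{lm:rec} gives
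\begin{equation}\label{eq:four}
\lambda(m_3-m_1)=\hat x-\hat y,\qquad\text{where }m_i=m_i(x,y).
\end{equation}
We take the inner product with $\hat o$.

The vector $m_1$ is the average over $\g(x)\cap\g_3(y)$, which has one vertex on each of the $c_4$ lines of $S(x,y)$. The $c_2$ lines of $S(x,o)$ lie in $Q$, and each contributes its vertex in $O$, which is at distance $2$ from $o$. By (\ref{eq:S}), the other $c_4-c_2$ vertices are at distance $3$ from $o$.

The vector $m_3$ is the average over $\g(y)\cap\g_3(x)$, which has one vertex on each line of $S(y,x)$. Lemma \ref{lm:S} i), applied along $o,z,x$, gives $S(y,o)\subseteq S(y,x)$. So by (\ref{eq:S}), exactly $c_4-c_3$ of these vertices are at distance $4$ from $o$. By $(*)$ with $v=x$, exactly $\beta$ are at distance $2$. The rest are at distance $3$.

Hence (\ref{eq:four}) yields
\[
(\beta-c_2)(\rho^2-\rho^3)+(c_4-c_3)(\rho^4-\rho^3)=\frac{c_4}{\lambda}(\rho^2-\rho^3).
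\]
Dividing by $\rho^2-\rho^3$ and using $c_4=(s^2+1)(c_3-s^2)$, we find
\[
\beta-c_2=\frac{c_4}{\lambda}-\frac{c_4-c_3}{s}=s(c_3-s^2)-s(c_3-s^2-1)=s.
\]

\medskip
{\em Step 2. $Y_3$ is empty.}

Suppose $y\in Y_3$. If a line joins a vertex of $Y_3$ to a vertex $w\in Y_2$, then $w$ is its nearest vertex to every vertex of $Q$, so its other $s\geq 2$ vertices all lie in $Y_3$. By Step 1, each vertex of $Y_3$ is on $c_2+s$ such lines. Using two different ones, we get a path $y,y',r$ in $Y_3$ with $d(y,r)=2$. Since $|S(y,r)|=c_2<c_2+s$, some neighbor $w\in Y_2$ of $y$ has $d(w,r)=3$.

Let $o\in O$. The vertices of the path $w,y,y',r$ are at distances $2,3,3,3$ from $o$. So $S(o,w)\subseteq S(o,r)$ by Lemma \ref{lm:S} i), and then $S(r,o)=S(r,w)$ by Lemma \ref{lm:S} ii). As $o$ was arbitrary, $S(r,o)=S(r,o')$ for any second vertex $o'\in O$. By (\ref{eq:S}), each of the $c_3$ neighbors of $r$ in $\g_2(o)$ is therefore within distance $3$ of $o'$, and so lies in $Y_2$ by $(*)$. Step 1, applied to $r$, gives
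\[
c_3\leq c_2+s.
\]

Now let $z$ be a common neighbor of $o$ and $o'$, so that $d(w,z)=3$. The sets $\g(w)\cap\g(o)$ and $\g(w)\cap\g(o')$ are contained in $\g(w)\cap\g_2(z)$. They are disjoint, because $w$ has no neighbor in $Q$. Hence $c_3\geq 2c_2$. Also $c_3>s^2\geq 2s$, since $c_4>0$. Adding these inequalities gives $c_3>c_2+s$, a contradiction.

\medskip
{\em Step 3. $Y_2$ is empty.}

Suppose $w\in Y_2$, and take $z\in Q\setminus O$. As $D\geq 4$, some neighbor $y$ of $w$ has $d(y,z)=4$. All of $O$ is within distance $3$ of $y$. So if $(y,Q)$ were ovoidal, it would be so at distance $3$, which Step 2 excludes for every ovoid. Thus $(y,Q)$ has a gate $g$. Since $d(y,g)\geq 2$, we get $O\subseteq\{g\}\cup\g(g)$. Choose a neighbor $h$ of $g$ in $Q\setminus O$. A line of $Q$ through $h$ other than $gh$ then misses $O$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
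Lemmas \ref{lm:ovoid} and \ref{lm:count} give $c_3=q^2+q+1$ and $c_4=q^3+q^2+q+1$. The equation for $c_4$ in Lemma \ref{lm:rec} becomes
\[
(q-s^2)(q^2-s^2)=0,
\]
so $q=s$ or $q=s^2$. In particular $q\geq 2$. In case i), the equation for $c_3$ in (\ref{eq:c3}) becomes $(q-s^2)(q+s)=0$, so $q=s^2$.

Both $\rho$ and $q\rho\in\{-1,\rho^{-1}\}$ are roots of $f_4$. Hence $f_4$ annihilates the sequence $\rho^i(q^i-1)/(q-1)$, which agrees with $c_i\rho^i$ for $i\leq 3$. By Lemma \ref{lm:rec} the two sequences agree for all $i\leq D$, so $c_{i+1}=qc_i+1$ for all $i<D$. An ovoidal pair can only be at a distance between $1$ and $D-1$, so by Lemma \ref{lm:count} there is none. By Theorem \ref{thm:cam}, $\g$ is a dual polar graph. It is $^2A_{2D-1}(\sqrt q)$ if $q=s^2$, and $B_D(q)$ or $C_D(q)$ if $q=s$.
\end{proof}

\begin{remark}
\begin{enumerate}[i)]
\item The classification is quoted in \cite[Theorem 2.6]{QK} for all $c_2\neq 1$, whereas \cite[Theorem 9.11]{DKT} assumes $c_2\geq 3$ or $(c_2,c_3)=(2,3)$. The proof above also covers the remaining case $c_2=2$, $c_3>3$.
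\item In \cite{QK} the lines are taken to have $a_1+2$ vertices. This is not so in every geometric distance-regular graph, but Lemma \ref{lm:start} shows that it follows from the hypotheses of Theorem \ref{thm:main}.
\end{enumerate}
\end{remark}

\end{document}
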